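\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\NGG}{\operatorname{NGG}}

\title{Optimal rates for Bayesian nonparametric inference\\ on species variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under a Gibbs-type prior of index $\sigma\in(0,1)$, the number of new species found in $m$ further observations, divided by $m^\sigma$, converges to a random limit. The law of this limit is used in place of a posterior distribution that is hard to evaluate. We study the error of this replacement in Kolmogorov distance. For every such prior and every observed sample we give a necessary and sufficient condition for the error to be $O(m^{-\sigma})$, and show that it is never $o(m^{-\sigma})$. The upper bound is non-asymptotic and is attained up to a factor that depends only on $\sigma$. Under mild regularity we obtain a uniform Edgeworth expansion and the exact constant. For the normalized generalized gamma and two-parameter Poisson--Dirichlet processes, we determine the order of the error jointly in $m$, in the size of the observed sample and in the number of observed species.
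\end{abstract}

\section{Introduction}\label{sec1}

A basic sample $X_1,\ldots,X_n$, drawn from a population of unknown composition, displays $K_n$ distinct species. A classical problem in ecology and genomics is to predict the number $K_m^{(n)}=K_{n+m}-K_n$ of species that an additional sample of size $m$ would reveal for the first time. See \cite{OSW} for the frequentist theory. In the Bayesian nonparametric approach of \cite{LMP}, the observations are exchangeable and directed by a Gibbs-type prior. The posterior distribution of $K_m^{(n)}$ is then explicit, but it is expensive to evaluate when $m$ is large.

For the normalized generalized gamma process $\NGG(\sigma,\beta)$, Favaro, Lijoi and Pr\"unster \cite[Theorem 1]{FLP} proved that, conditionally on $K_n=j$,
\begin{equation}\label{limit}
K_m^{(n)}/m^\sigma\longrightarrow Z_{n,j}\qquad\text{a.s.},
\end{equation}
and identified the law of $Z_{n,j}$. The two-parameter Poisson--Dirichlet process $\PD(\sigma,\theta)$ had been treated in \cite{FLMP}. The extension to Gibbs-type priors, conjectured in \cite{FLP}, is due to Cerquetti \cite{Cer}; see also \cite{James}. The accuracy of credible intervals based on \eqref{limit} is governed by
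\[
\Delta_m=\sup_{z\ge0}\big|\PP[K_m^{(n)}\le m^\sigma z\mid K_n=j]-\PP[Z_{n,j}\le z\mid K_n=j]\big|.
\]

The closest earlier result on $\Delta_m$ is the Berry--Esseen theorem of Dolera and Favaro \cite{DF}. For the $\PD(\sigma,\theta)$ process with $\theta>0$, they bound the Kolmogorov distance between $K_n/n^\sigma$ and its limit by $C_{\sigma,\theta}n^{-\sigma}$, and deduce a posterior version. In that model the number of species evolves as a triangular urn. Local limit theorems for such urns are given in \cite{FDP,BKW}, and matching upper and lower Kolmogorov bounds for some urns with $\sigma=1/2$ in \cite{PRR}. Fluctuations around the random limit are studied in \cite{BF,Wang}, and a Gaussian regime with $n$, $j$ and $\theta$ proportional to $m$ in \cite{CDF}. We know of no earlier rate for $\Delta_m$ under the $\NGG(\sigma,\beta)$ process or a general Gibbs-type prior. Nor do we know of an exact constant, or of the sharp dependence on $(n,j)$, in the Poisson--Dirichlet case.

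In the present paper we define an explicit functional $\Lambda\in(0,\infty]$ of the law of $Z_{n,j}$ and prove that, for every Gibbs-type prior of index $\sigma\in(0,1)$ and all $j\le n$,
\[
\Lambda\le\liminf_{m\to\infty}m^\sigma\Delta_m\le\sup_{m\ge1}m^\sigma\Delta_m\le C_\sigma\Lambda .
\]
No regularity is assumed. Under conditions that the $\NGG(\sigma,\beta)$ process satisfies, $m^\sigma\Delta_m\to\Lambda$. For that process we also show that, uniformly in $n$, $j$ and $m$,
\[
\Delta_m\asymp\min\Big\{1,\ (n/m)^\sigma\sqrt{j+n^{\sigma/(1+\sigma)}}\Big\}.
\]
The method is to condition on the limit and to compare the number of new species with a Poisson-like law whose distribution function is known exactly.

The paper is organized as follows. Section~\ref{sec2} recalls Gibbs-type priors and derives the properties of their predictive structure that we need. Section~\ref{sec3} contains the main results, and Section~\ref{sec4} some concluding remarks.

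\section{Gibbs-type priors and the discovery of new species}\label{sec2}

Fix $\sigma\in(0,1)$. Unless otherwise stated, $c$, $C$ and the constants implicit in $\asymp$ are positive and depend only on $\sigma$. We write $(x)_m$ for the rising factorial. We use freely Wendel's inequalities $x(x+t)^{t-1}\le\Gamma(x+t)/\Gamma(x)\le x^t$, valid for $x>0$ and $0\le t\le1$.

Our calculations involve the Wright function, the entire function
\[
A_v(s)=\sum_{l\ge0}\frac{(-s)^l}{l!\,\Gamma(v-l\sigma)},\qquad v\in\mathbb R .
\]
Comparing coefficients gives
\begin{equation}\label{rec}
A_v'=-A_{v-\sigma},\qquad A_v(s)=vA_{v+1}(s)+\sigma sA_{v+1-\sigma}(s).
\end{equation}
Let $T>0$ have Laplace transform $\e^{-\lambda^\sigma}$. The function $t\mapsto t^{v-1}A_v(st^{-\sigma})$ has Laplace transform $\lambda^{-v}\e^{-s\lambda^\sigma}$. This yields the standard formulas, for $v,s,a>0$,
\begin{equation}\label{mellin}
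M_v(s):=\Gamma(v)A_v(s)=\EE\big[(1-s^{1/\sigma}T)^{v-1};\,s^{1/\sigma}T<1\big],\qquad
\int_0^\infty s^{a-1}A_v(s)\dd s=\frac{\Gamma(a)}{\Gamma(v+a\sigma)} .
\end{equation}
Wright \cite{Wright} showed that, for each real $v$, as $s\to\infty$,
\begin{equation}\label{wright}
A_v(s)\sim\{2\pi(1-\sigma)\}^{-1/2}u^{1/2-v}\e^{-(1-\sigma)u/\sigma},\qquad u=(\sigma s)^{1/(1-\sigma)} .
\end{equation}

A Gibbs-type prior of index $\sigma$ assigns probability $V_{n,k}\prod_i(1-\sigma)_{n_i-1}$ to each partition of the sample into $k$ species with frequencies $n_1,\ldots,n_k$. We exclude, also as mixture components, the two trivial cases in which all observations coincide or all differ. By \cite[Theorem 12]{GP} and Pitman's formula \cite{Pit} for the stable Poisson--Kingman weights, rewritten through \eqref{mellin}, the remaining priors are exactly those with
\[
V_{n,k}=\int_0^\infty(\sigma s)^{k-1}\frac{A_{n-k\sigma}(s)}{A_{1-\sigma}(s)}\,\mu(\mathrm ds)
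\]
for a probability measure $\mu$ on $(0,\infty)$. The mixing variable is the almost sure limit of $K_n/n^\sigma$. So it is the limit in \eqref{limit}, and its posterior distribution function $F$ satisfies
\[
\mathrm dF(s)\propto s^{j-1}\frac{A_b(s)}{A_{1-\sigma}(s)}\,\mu(\mathrm ds),\qquad b:=n-j\sigma\in[(1-\sigma)n,n].
\]
The $\PD(\sigma,\theta)$ and $\NGG(\sigma,\beta)$ processes have $\mu(\mathrm ds)\propto s^{\theta/\sigma}\e^{-(\beta/s)^{1/\sigma}}A_{1-\sigma}(s)\dd s$, with $\beta=0$ and $\theta>-\sigma$ in the first case, and $\theta=0$ and $\beta>0$ in the second. For both, $F$ has density
\begin{equation}\label{post}
f(z)\propto z^{j+\theta/\sigma-1}\e^{-(\beta/z)^{1/\sigma}}A_b(z).
\end{equation}

For $v,s>0$ set
\[
\rho_v(s)=\frac{\sigma sA_{v+1-\sigma}(s)}{A_v(s)},\qquad \kappa_v(s)=\frac{sA_{v-\sigma}(s)}{A_v(s)}=-\frac{sM_v'(s)}{M_v(s)} .
\]
Under $\PP_s$, let $(L_i)$ be the chain that starts at $L_0=0$ and, at step $i+1$, increases by one with probability $\rho_{b+i-\sigma L_i}(s)$ and otherwise stays put. Given $K_n=j$ and the value $s$ of the limit, $K_m^{(n)}$ has the law of $L_m$. The chain is defined for any real $b>0$. Throughout we write
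\[
\gamma=m^\sigma,\qquad B=b+m,\qquad\kappa=\kappa_b,\qquad\omega(z)=1+b^\sigma z+z^{1/(1-\sigma)} .
\]

\begin{lem}\label{lem1}
The function $v\mapsto\rho_v(s)$ is nonincreasing, and $\rho_v(s)\ge\frac12\min\{1,\sigma sv^{\sigma-1}\}$. For $v\ge2$ one has $\kappa_v(s)\asymp v^\sigma s+s^{1/(1-\sigma)}$.
\end{lem}

\begin{proof}
By \eqref{mellin}, $M_v$ is decreasing and log-convex in $v$. Hence $1-\rho_v=M_{v+1}/M_v$ is nondecreasing, and
\[
\rho_v=\frac{\sigma s\,\Gamma(v)}{\Gamma(v+1-\sigma)}\frac{M_{v+1-\sigma}}{M_v}\ge\sigma sv^{\sigma-1}(1-\rho_v).
\]
This proves the first two claims. For $v\ge2$ we have $\kappa_v\asymp sv^\sigma M_{v-\sigma}/M_v$, and $M_{v-1}/M_v=1+\sigma\kappa_v/(v-1)$ by \eqref{rec}. Log-convexity gives $(M_v/M_{v+1})^\sigma\le M_{v-\sigma}/M_v\le(M_{v-1}/M_v)^\sigma$, so
\[
cs(v+\kappa_{v+1})^\sigma\le\kappa_v\le Cs(v+\kappa_v)^\sigma .
\]
The right inequality gives the upper bound. The left one gives $\kappa_v\ge csv^\sigma$ and, on iterating, $\kappa_v\ge(cs)^{1+\sigma+\cdots+\sigma^i}$ for every $i$.
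\end{proof}

Only finitely many values of $b=n-j\sigma$ lie below $2$, and \eqref{wright} applies to each. So for all $j\le n$,
\begin{equation}\label{kappa}
|\kappa|\le C\omega,\qquad\kappa\ge c\,\omega-C .
\end{equation}
Put $\tau=\sigma mB^{\sigma-1}$. By Lemma~\ref{lem1}, $L_m$ stochastically dominates a binomial variable with mean $\frac12\min\{m,\tau s\}$. Chernoff's bound then gives
\begin{equation}\label{chern}
\PP_s[L_m\le k]\le\e^{-m/16}+\e^{-\tau s/16}\qquad\text{if }k\le\tfrac14\min\{m,\tau s\}.
\end{equation}

For $0<a<N/\sigma$, let $S_{N,a}$ have density $g_{N,a}(s)=\Gamma(N)s^{a-1}A_{N-a\sigma}(s)/\Gamma(a)$. For integer parameters this is the variable $S_{n,j}$ of \cite{FLP}. By \eqref{mellin}, Wendel's inequalities and the log-convexity of $\Gamma$, for $N\ge1$ and $p=1,2,\ldots$,
\begin{equation}\label{mom}
\EE S_{N,a}^p=\frac{(a)_p\Gamma(N)}{\Gamma(N+p\sigma)},\qquad
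1\le\frac{\EE S_{N,a}}{aN^{-\sigma}}\le1+\frac1N,\qquad
\operatorname{Var}S_{N,a}\le\frac{(\EE S_{N,a})^2}{a}.
\end{equation}
Define the weights $\pi_{N,s}(r)=\Gamma(N)s^rA_{N-r\sigma}(s)/r!$, which are positive when $r\sigma<N$. They satisfy an analogue of the Poisson--gamma duality:
\begin{equation}\label{dual}
\sum_{r=0}^k\pi_{N,s}(r)=\PP[S_{N,k+1}>s]\qquad\text{if }(k+1)\sigma<N .
\end{equation}
Indeed, both sides equal $1$ at $s=0$, and by \eqref{rec} the derivative of the sum telescopes to $-g_{N,k+1}(s)$.

\begin{lem}\label{lem2}
For $0\le r\le m$,
\begin{equation}\label{law}
\PP_s[L_m=r]=\frac{q(r)\,\pi_{B,s}(r)}{M_b(s)},\qquad q(r)=\sum_{l=0}^r(-1)^l\binom rl\frac{(b-l\sigma)_m}{(b)_m}>0 .
\end{equation}
If $b>\sigma$, then $q$ is nonincreasing. For fixed $b$ and $R$, as $m\to\infty$, uniformly in $z=r/\gamma\le R$,
\begin{equation}\label{qexp}
q(r)=M_b(z)-\frac{z}{2\gamma}M_b''(z)+o(\gamma^{-1}).
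\end{equation}
\end{lem}

\begin{proof}
By \eqref{rec}, a path with $r$ increases has probability $(\sigma s)^rA_{B-r\sigma}(s)/A_b(s)$ times the product of $b+i-\sigma L_i$ over the steps without an increase. The sum $w_m(r)$ of these products is positive, and $w_{i+1}(r)=(b+i-r\sigma)w_i(r)+w_i(r-1)$. The solution is the generalized factorial expression
\[
\sigma^rr!\,w_m(r)=\sum_l(-1)^l\binom rl(b-l\sigma)_m ,
\]
which gives \eqref{law}. The difference $(b)_m\{q(r)-q(r+1)\}$ is the same sum with $b-\sigma$ in place of $b$, so it is positive when $b>\sigma$.

Write $r^{\underline l}$ for the falling factorial and $t_l=\gamma^l\Gamma(B-l\sigma)/\Gamma(B)$. Then
\[
q(r)=\sum_{l\le r}\frac{(-1)^l\Gamma(b)}{l!\,\Gamma(b-l\sigma)}\,\frac{r^{\underline l}}{\gamma^l}\,t_l .
\]
For $l\le R\gamma$ we have $\log t_l=O(l^2/m)$. Hence $|t_l-1|\le C_1^l/m$, with $C_1$ independent of $l$ and $m$. Bonferroni's inequalities give $|r^{\underline l}-r^l+\binom l2r^{l-1}|\le l^4r^{l-2}$ for all $l\ge2$. Since $M_b$ is entire, these errors sum to $O(m^{-1}+\gamma^{-2})$.
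\end{proof}

Let $a>0$ and $N_0=b+a\sigma$. Integrate the path probabilities against $g_{N_0,a}(s)\dd s$, using \eqref{mellin}. The result is the Poisson--Dirichlet urn, in which step $i+1$ is an increase with probability $\sigma(a+L_i)/(N_0+i)$. In this urn, $L_m$ has mass function and mean given by
\begin{equation}\label{urn}
p(r)=\frac{(b)_m}{(N_0)_m}\frac{(a)_r}{r!}\,q(r),\qquad \EE[a+L_m]=a\Theta,\qquad\Theta=\frac{(N_0+\sigma)_m}{(N_0)_m}.
\end{equation}

\begin{lem}\label{lem3}
If $b\ge2$ and $a\ge1$, then $p$ is log-concave. In particular, taking $a=1$, so is $q$. If also $a\ge16$, any mode $r_*$ of $p$ satisfies $a+r_*\ge\frac a2(1+m/N_0)^\sigma$.
\end{lem}

\begin{proof}
We use the induction for triangular recurrences that goes back to Kurtz \cite{Kurtz}. The mass functions obey $p_{i+1}(r)=x_rp_i(r)+y_rp_i(r-1)$, where $x_r$ and $y_r$ are affine in $r$ and nonnegative for $0\le r\le i+1$. Suppose that $p_i$ is log-concave. Expanding the product and then using the arithmetic--geometric mean inequality gives, for $1\le r\le i$,
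\[
p_{i+1}(r-1)\,p_{i+1}(r+1)\le\prod_{\pm}\{x_{r\pm1}p_i(r)+y_{r\pm1}p_i(r-1)\}\le p_{i+1}(r)^2 .
\]
Next, $\EE[(a+L_m)_2]=(a)_2(N_0+2\sigma)_m/(N_0)_m\le(a)_2\Theta^2$, so $\operatorname{Var}L_m\le a\Theta^2$. The mean and the mode of a unimodal density differ by at most $\sqrt3$ standard deviations \cite{JR}. Apply this to $L_m$ plus an independent uniform variable on $(-\frac12,\frac12)$. It gives $a+r_*\ge a\Theta-2\sqrt a\,\Theta\ge a\Theta/2$. Finally, $\Theta\ge\prod_{i<m}\{1+1/(N_0+i)\}^\sigma=(1+m/N_0)^\sigma$.
\end{proof}

\section{Asymptotics of $K_m^{(n)}$ with a Gibbs-type prior}\label{sec3}

Let $F_m(z)=\int\PP_s[L_m\le\gamma z]\dd F(s)$ be the posterior distribution function of $K_m^{(n)}/m^\sigma$, so that $\Delta_m=\sup_z|F_m(z)-F(z)|$. If $F$ has a density $f$ that is locally Lipschitz on $(0,\infty)$, put
\[
D=\tfrac12(zf)'+\kappa f,\qquad\Lambda=\big\||D|+\tfrac12f\big\|_\infty,\qquad\|f\|=\|zf'\|_\infty+\|\omega f\|_\infty,
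\]
where $\|\cdot\|_\infty$ is the essential supremum on $(0,\infty)$. If there is no such density, put $\Lambda=\infty$. In either case $\Lambda>0$.

\subsection{Rate of convergence}

\begin{thm}\label{thm1}
Consider any Gibbs-type prior of index $\sigma\in(0,1)$, and condition on $K_n=j$.
\begin{enumerate}
\item[(i)] With a constant $C$ that depends only on $\sigma$,
\[
\Lambda\le\liminf_{m\to\infty}m^\sigma\Delta_m\le\sup_{m\ge1}m^\sigma\Delta_m\le C\Lambda .
\]
Moreover, $\Lambda<\infty$ if and only if $F$ has a locally Lipschitz density with $\|f\|<\infty$, and then $\Lambda\asymp\|f\|$.
\item[(ii)] Suppose that $f$ is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$. Suppose also that $zf'(z)\to0$ at $0$ and at $\infty$, and that $z^{1/(1-\sigma)}f(z)\to0$ at $\infty$. Then, uniformly in $z$, with $\{\cdot\}$ denoting the fractional part,
\begin{equation}\label{edge}
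F_m(z)=F(z)+m^{-\sigma}\Big[D(z)+\big(\tfrac12-\{m^\sigma z\}\big)f(z)\Big]+o(m^{-\sigma}).
\end{equation}
In particular, $m^\sigma\Delta_m\to\Lambda$.
\end{enumerate}
\end{thm}

By \eqref{post} and \eqref{wright}, part (ii) applies to every $\NGG(\sigma,\beta)$ process, and to the $\PD(\sigma,\theta)$ process when $j+\theta/\sigma\ge1$. The choice $n=j=1$ covers the unconditional problem, since $K_{m+1}=1+K_m^{(1)}$.

The main step is the following inequality. Here $f$ may be signed, $F(z)=\int_0^zf$, and $F_m$ is defined from $F$ as above.

\begin{prp}\label{prp1}
Let $b\ge1-\sigma$, and let $f$ be locally Lipschitz with $\|f\|<\infty$. Then, for all $m\ge1$, $\sup_z|F_m(z)-F(z)|\le C\|f\|/\gamma$.
\end{prp}

\begin{proof}
\emph{Reductions.} Write $f=(f+\|f\|/\omega)-\|f\|/\omega$ and note that $\|1/\omega\|\le C$. So we may assume that $f\ge0$ and $\|f\|\le1$. Then $f\le1/\omega\le1$.

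We may also assume that $b\ge2$. To see this, let $i_0=\lceil2/(1-\sigma)\rceil$, and let $L'$ be the chain with parameter $b'=b+i_0(1-\sigma)$. Since $\rho_v$ is nonincreasing in $v$, a coupling by common uniform variables shows that $L_m$ is stochastically nonincreasing in $b$. Also $b+i_0-\sigma L_{i_0}\ge b'$. Hence $L'_m\le L_m\le i_0+L'_m$ in the stochastic order. A shift by $i_0/\gamma$ changes $F$ by at most $i_0/\gamma$, and the norms for $b$ and $b'$ are comparable.

As $F_m$ is constant between the points $k/\gamma$, it suffices to prove that
\[
|F_m(k/\gamma)-F(z)|\le C/\gamma,\qquad z=(k+1)/\gamma,\quad k=0,1,\ldots
\]
We shall use a smoothing estimate. For $x,y>0$,
\[
|F(x)-F(y)-f(y)(x-y)|\le\|zf'\|_\infty\big(x\log(x/y)-x+y\big)\le\|zf'\|_\infty(x-y)^2/y .
\]
Thus any $X>0$ with $\operatorname{Var}X\le(\EE X)^2/a$ satisfies
\begin{equation}\label{smooth}
|\EE F(X)-F(\EE X)|\le\|zf'\|_\infty\,\EE X/a .
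\end{equation}
By \eqref{mom} and $a<N/\sigma$, it follows that
\begin{equation}\label{smooth2}
|\EE F(S_{N,a})-F(aN^{-\sigma})|\le CN^{-\sigma},\qquad N\ge1 .
\end{equation}

\emph{Lower estimate.} This is trivial for $k\ge m$, so let $k<m$. Since $q$ is nonincreasing, \eqref{law} and \eqref{dual} give
\begin{equation}\label{dom}
\PP_s[L_m\le k]=\frac{\sum_{r\le k}q(r)\pi_{B,s}(r)}{\sum_{r\le m}q(r)\pi_{B,s}(r)}\ge\frac{\sum_{r\le k}\pi_{B,s}(r)}{\sum_{r\le m}\pi_{B,s}(r)}\ge\PP[S_{B,k+1}>s].
\end{equation}
Hence $F_m(k/\gamma)\ge\EE F(S_{B,k+1})\ge F((k+1)B^{-\sigma})-C/\gamma$. As $f(s)\le1/(b^\sigma s)$,
\[
F(z)-F((k+1)B^{-\sigma})\le b^{-\sigma}\sigma\log(1+b/m)\le1/\gamma .
\]

\emph{Upper estimate.} If $k+1>m/4$, then $F(\infty)-F(z)\le\int_z^\infty s^{-1/(1-\sigma)}\dd s\le C/\gamma$, which suffices. So assume $k+1\le m/4$, and put $z_1=4(k+1)/\tau$. By \eqref{chern},
\[
\int_{z_1}^\infty\PP_s[L_m\le k]f(s)\dd s\le C\e^{-m/16}+\int_{z_1}^\infty\frac{\e^{-\tau s/16}}{\omega(s)}\dd s\le\frac C\gamma .
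\]
For the last step, use $\omega(s)\ge b^\sigma s$ and $\tau z_1\ge4$ if $b\ge m$, and use $\omega\ge1$ and $\tau\ge\sigma\gamma/2$ if $b<m$. It remains to bound the integral over $(0,z_1)$. If $b\ge m$, it is at most
\[
F(z_1)\le F(z)+b^{-\sigma}\log(z_1/z)\le F(z)+b^{-\sigma}\{C+\log(1+b/m)\}\le F(z)+C/\gamma .
\]

Now let $b<m$, so that $z_1\le8z/\sigma$. Choose $a=\lceil C_0\,\omega(z)\rceil$ and $N_0=b+a\sigma$. Here $C_0\ge16$ depends only on $\sigma$ and is so large that
\[
aN_0^{-\sigma}\ge\tfrac12\min\{ab^{-\sigma},a^{1-\sigma}\}\ge\tfrac12C_0^{1-\sigma}z\ge4z_1 .
\]
Let $p$ and $r_*$ be as in Lemma~\ref{lem3}, and put $N=N_0+m-\sigma$. That lemma gives
\begin{equation}\label{mode}
a+r_*\ge2z_1N^\sigma\ge2z_1\gamma .
\end{equation}
By \eqref{law} and \eqref{urn}, $\PP_s[L_m=r]$ is proportional in $r$ to $p(r)\,\pi_{N,s}(a-1+r)$. The factor $p$ is nondecreasing on $[0,r_*]$. So, for $k\le r_*$,
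\[
\PP_s[L_m\le k]\le\PP_s[L_m\le k\mid L_m\le r_*]\le\frac{\sum_{r=0}^k\pi_{N,s}(a-1+r)}{\sum_{r=0}^{r_*}\pi_{N,s}(a-1+r)}\le\frac{\PP[S_{N,a+k}>s]}{\PP[S_{N,a+r_*}>s]} .
\]
The last step adds $\sum_{i<a-1}\pi_{N,s}(i)$ to the numerator and the denominator and uses \eqref{dual}. The resulting bound also holds for $k>r_*$, because the last ratio is then at least one.

By \eqref{mom}, \eqref{mode} and Chebyshev's inequality, $\PP[S_{N,a+r_*}\le z_1]\le4/(a+r_*)\le1/4$. Therefore, for $s\le z_1$,
\[
\PP_s[L_m\le k]\le\PP[S_{N,a+k}>s]+\frac8{a+r_*}\le\PP[S_{N,a+k}>s]+\frac4{z_1\gamma}.
\]
Integrating and using \eqref{smooth2} with $N\ge m$, we obtain
\[
\int_0^{z_1}\PP_s[L_m\le k]f(s)\dd s\le F\Big(\frac{a+k}\gamma\Big)+\frac C\gamma\le F(z)+\frac{a-1}{\gamma\,\omega(z)}+\frac C\gamma\le F(z)+\frac{C_0+C}\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Step 1: the upper bound in (i).} By \eqref{kappa}, $\Lambda\le C\|f\|$. Conversely, suppose that $\Lambda<\infty$. Then $f\le2\Lambda$, and \eqref{kappa} gives
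\[
zf'=2D-f-2\kappa f\le C\Lambda-c\,\omega f .
\]
Since $z\omega'\le\omega/(1-\sigma)$, the function $u=\omega f$ satisfies $zu'\le\omega(C\Lambda-cu)$ almost everywhere. Thus $u$ decreases wherever it exceeds $C\Lambda/c$. As $\limsup_{z\to0}u\le2\Lambda$, we conclude that $\omega f\le C\Lambda$. The identity for $zf'$ then gives $|zf'|\le C\Lambda$. So $\Lambda\asymp\|f\|$, and Proposition~\ref{prp1} gives the upper bound.

In the remaining steps $b$ is fixed and $m\to\infty$. We write $M=M_b$, which is smooth and positive on $[0,\infty)$. Note that $1/m=o(1/\gamma)$. Let $N=m+O(1)$ and let $z=r/\gamma$ be bounded. By \eqref{mom}, the first four moments of $S=S_{N,r+1}$ are within $O(1/m)$ of those of $G/\gamma$, where $G$ is gamma distributed with shape $r+1$. Hence, uniformly,
\begin{equation}\label{central}
\EE(S-z)=\frac{1+o(1)}\gamma,\qquad\EE(S-z)^2=\frac{z+o(1)}\gamma,\qquad\EE(S-z)^4=\frac{o(1)}\gamma .
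\end{equation}
By the Cauchy--Schwarz inequality, $\EE|S-z|^3=o(1/\gamma)$ as well.

\emph{Step 2: the expansion in (ii).} Consider the supremum over $z$ of
\[
\big|\gamma(F_m-F)-D-(\tfrac12-\{\gamma z\})f\big| .
\]
It is a seminorm in $f$, and it is at most $C\|f\|$ by Proposition~\ref{prp1} and \eqref{kappa}. A function as in (ii) can be approximated in $\|\cdot\|$ by nonnegative smooth functions with compact support in $[0,\infty)$. Indeed, cut it off at infinity with $\chi(z/R)$, where $\chi$ is a smooth cutoff equal to $1$ near $0$, subtract $(f-f(0))\chi(z/\varepsilon)$, and mollify. So we may assume that $f\ge0$ is smooth and vanishes on $[R,\infty)$.

Put $h=f/M$. For $z=r/\gamma\le R+1$, combine \eqref{law}, \eqref{qexp}, \eqref{central} and Taylor's formula:
\begin{align*}
\int\PP_s[L_m=r]f(s)\dd s&=q(r)\frac{\Gamma(B)}{\Gamma(B+\sigma)}\,\EE h(S_{B+\sigma,r+1})\\
&=\frac{f(z)}\gamma+\frac1{\gamma^2}\Big[Mh'+\frac z2(Mh''-M''h)\Big](z)+o(\gamma^{-2}).
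\end{align*}
Since $D=\frac12(Mh+zMh'-zM'h)$, the bracket equals $D'$, and $D(0)=f(0)/2$. Summing over $r\le k$ with the trapezoidal rule gives
\[
F_m(z)=F(z)+\gamma^{-1}\{D(z)+f(z)/2\}+o(\gamma^{-1}),\qquad z=k/\gamma\le R+1 .
\]
Between lattice points $F_m$ is constant, while $F$ grows by $\{\gamma z\}f(z)/\gamma+O(\gamma^{-2})$. This proves \eqref{edge} on $[0,R]$. For $z>R$ it follows from $0\le F(z)-F_m(z)\le F(R)-F_m(R)=o(1/\gamma)$.

Under the hypotheses of (ii), $D$ and $f$ are bounded and uniformly continuous. So the supremum of the modulus of the bracket in \eqref{edge} tends to $\Lambda$.

\emph{Step 3: a weak expansion for arbitrary $F$.} Let $\Psi$ be smooth on $[0,\infty)$ and vanish on $[R,\infty)$. We claim that, uniformly in $s>0$,
\begin{equation}\label{weak}
\gamma\{\EE_s\Psi(L_m/\gamma)-\Psi(s)\}\longrightarrow\tfrac s2\Psi''(s)-\kappa(s)\Psi'(s).
\end{equation}
For $s\ge R_1=8R/\sigma$ this follows from \eqref{chern}. For $s\le R_1$, let $k=\lfloor2R_1\gamma\rfloor$. For $p=0,\ldots,4$, \eqref{dual} gives
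\[
\sum_{r\le k}r^{\underline p}\,\pi_{B,s}(r)=\frac{s^p\,\Gamma(B)}{\Gamma(B-p\sigma)}\,\PP[S_{B-p\sigma,k+1-p}>s]=(s\gamma)^p\{1+o(1/\gamma)\}.
\]
The last step uses the fourth moment in \eqref{central} and Markov's inequality. Thus, under the positive weights $\pi_{B,s}(r)$, $r\le k$, the moments of $r/\gamma$ of orders $0$ to $4$ are within $o(1/\gamma)$ of those of $Y/\gamma$, where $Y$ is Poisson with mean $s\gamma$. By \eqref{law}, \eqref{qexp} and Taylor's formula for $M\Psi$,
\[
M(s)\,\EE_s\Psi(L_m/\gamma)=(M\Psi)(s)+\frac s{2\gamma}\{(M\Psi)''-M''\Psi\}(s)+o(1/\gamma).
\]
This is \eqref{weak}. Now take $\Psi(z)=\int_z^\infty\psi$ with $\psi\in C_c^\infty(0,\infty)$, and integrate against $F$:
\begin{equation}\label{weak2}
\gamma\int\psi\,(F_m-F)\dd z\longrightarrow\int\big(\kappa\psi-\tfrac z2\psi'\big)\dd F .
\end{equation}

\emph{Step 4: the lower bound in (i).} We may assume that $\ell=\liminf\gamma\Delta_m$ is finite. The limit in \eqref{weak2} is then at most $\ell\int|\psi|$ in modulus. So the distribution $\frac12(zF')'+\kappa F'$ is a bounded function. It follows that $(zF')'$ is a locally finite measure on $(0,\infty)$, so $F$ has a locally bounded density $f$. Then $(zf)'$ is locally bounded, so $f$ has a locally Lipschitz version. The limit in \eqref{weak2} is therefore $\int\psi D$.

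Compare $F_m(z)$ with the values of $F$ at the two ends of the lattice cell containing $z$. Locally uniformly in $z>0$,
\[
\gamma\Delta_m\ge\gamma(F_m-F)+\{\gamma z\}f+o(1),\qquad\gamma\Delta_m\ge-\gamma(F_m-F)+(1-\{\gamma z\})f+o(1).
\]
Integrate against $\psi\ge0$ and use the weak convergence of $\{\gamma z\}$ to $1/2$. This gives $\ell\int\psi\ge\int\psi\,(\pm D+f/2)$ for both signs, whence $\Lambda\le\ell$.
\end{proof}

\begin{remark}\label{rem1}
The limit $m^\sigma\Delta_m\to\Lambda$ can fail without the tail condition in (ii). Take $\sigma=1/2$ and $n=j=1$, so that $F$ is the distribution function of $\mu$. Here $A_{1/2}(z)=\e^{-z^2/4}/\sqrt\pi$ and $\kappa(z)=z^2/2$. For $f(z)=2/(2+z)^2$ one has $|(zf)'|\le1/2$, $f\le1/2$ and $\kappa f\le1$, so $\Lambda\le3/2$. But $L_m\le m$ forces $\Delta_m\ge1-F(\sqrt m)$, and hence $\liminf\sqrt m\,\Delta_m\ge2$.
\end{remark}

\begin{remark}\label{rem2}
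The only Poisson--Dirichlet case not covered by (ii) is $j=1$ and $\theta<0$. There $\Delta_m\asymp m^{-(\sigma+\theta)}$, with constants depending on $\sigma$, $\theta$ and $n$. Indeed, with $a=1+\theta/\sigma<1$, \eqref{urn} gives $\Delta_m\ge p(0)\asymp\gamma^{-a}$. For the upper bound, split $f$ into $\chi(\gamma z)f$, which has mass $O(\gamma^{-a})$, and a remainder of norm $O(\gamma^{1-a})$. Apply Proposition~\ref{prp1} to the remainder.
\end{remark}

\subsection{Dependence on the basic sample}

In applications $n$ and $j$ are large too. The next result gives the order of the error over the whole range of $(n,j,m)$.

\begin{thm}\label{thm2}
For the $\NGG(\sigma,\beta)$ process with $\beta>0$, let $d=j+n^{\sigma/(1+\sigma)}$. For the $\PD(\sigma,\theta)$ process, let $d=j$ and assume that $j+\theta/\sigma\ge1$. Then, for all $m\ge1$ and $j\le n$,
\[
\Delta_m\asymp\min\big\{1,\ \sqrt d\,(n/m)^\sigma\big\},
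\]
with constants that depend only on the parameters of the prior. Consequently, along any sequence of triples $(n,j,m)$, $\Delta_m\to0$ if and only if $m/(n\,d^{1/(2\sigma)})\to\infty$.
\end{thm}

We need two more properties of the chain. The first assertion below is the log-concavity of the Wright function, studied in \cite{FS}; it also follows at once from Section~\ref{sec2}.

\begin{lem}\label{lem4}
For $b\ge2$, the function $\kappa_b(s)/s$ is nondecreasing and $\kappa_b(s)/s^{1/(1-\sigma)}$ is nonincreasing. Moreover, $\EE_sL_m\le s\{(B-2)^\sigma-(b-2)^\sigma\}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem3} and \eqref{qexp}, $M_b$ is a locally uniform limit of rescaled log-concave sequences. So it is log-concave, which is the first claim.

Kanter's representation \cite{Kanter} states that $\PP[T<t]=\EE\exp\{-\xi t^{-\sigma/(1-\sigma)}\}$ for a positive random variable $\xi$. By \eqref{mellin}, $M_b(s)=\PP[s^{1/\sigma}T<Y]$, where $Y$ is an independent beta variable with parameters $(1,b-1)$. Hence $M_b$ is a mixture of exponentials in $s^{1/(1-\sigma)}$. It is therefore log-convex in that variable, which is the second claim.

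Let $e_i(s)=\EE_s[L_{i+1}-L_i]$. We have
\[
A_b(s)\,e_i(s)=\frac{\sigma s}{\Gamma(1-\sigma)}\int_0^1(1-y)^{-\sigma}y^{b+i-1}A_b(sy^{-\sigma})\dd y .
\]
Indeed, for every $a>0$, the integrals of both sides against $s^{a-1}\dd s$ equal
\[
\frac{\sigma\,\Gamma(a+1)\,\Gamma(N_0+\sigma+i)}{\Gamma(N_0+\sigma)\,\Gamma(N_0+i+1)},\qquad N_0=b+a\sigma,
\]
by \eqref{urn} and \eqref{mellin} respectively, and Mellin transforms determine continuous functions. Since $A_b$ is decreasing, $e_i(s)\le\sigma s\,\Gamma(b+i)/\Gamma(b+i+1-\sigma)\le\sigma s(b+i-1)^{\sigma-1}$. Summing over $i<m$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
In this proof constants may depend on $\theta$ and $\beta$. Put $\delta=(n/m)^\sigma$. For each fixed $(n,j)$ the result follows from Theorem~\ref{thm1}(ii) and $\Delta_m>0$. We may therefore take $n$ large, and in particular $b\ge3$.

\emph{Step 1: the posterior density and the upper bound.} By \eqref{post},
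\[
(zf)'=(\eta-\kappa)f,\qquad\eta(z)=j+\theta/\sigma+\sigma^{-1}(\beta/z)^{1/\sigma}.
\]
Let $z_0$ be the unique solution of $\eta=\kappa$, and put $J=\kappa(z_0)\ge1$. Since $\eta(z)\le Cn$ for $z\ge1$, Lemma~\ref{lem1} gives $z_0\le Cn^{1-\sigma}$, and then $J\asymp n^\sigma z_0$. So $J\asymp j+n(\beta/J)^{1/\sigma}$, which yields $J\asymp d$. If $\beta>0$, we take $n$ so large that $J\ge1+2\e/\sigma$.

Write $z=z_0\e^x$ and $W(x)=zf(z)$. Then $W$ is a probability density and $(\log W)'=\eta-\kappa$. By Lemma~\ref{lem4}, $\kappa$ lies between $J\e^x$ and $J\e^{x/(1-\sigma)}$. Also, $\eta$ lies between $J$ and $J\e^{-x/\sigma}$. With $H(x)=\e^x-1-x$, it follows that
\[
|\eta-\kappa|\le CJ|x|\e^{C|x|},\qquad W(x)\le W(0)\e^{-JH(x)},\qquad W(x)\ge W(0)\e^{-CJx^2}\ \text{ for }|x|\le1 .
\]
Integrating shows that $W(0)\asymp\sqrt J$. Thus
\begin{equation}\label{bulk}
f(z)\ge c\sqrt J/z_0\qquad\text{for }z_0\le z\le z_0(1+J^{-1/2}).
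\end{equation}
Moreover, $Z_{n,j}/z_0\to1$ in posterior probability as $J\to\infty$.

For $x\ge-1$ we have $H(x)\ge x^2/6$ and $\omega\le CJ\e^{C|x|}$. For $x\le-1$ we have $H(x)\ge\max\{|x|-1,|x|/\e\}$, so $W(x)\e^{-x}\le C\sqrt J\,\e^{-(J-1)|x|/\e}$. In that range $\omega\le CJ$, and $|\eta-\kappa|$ is at most $J$ if $\beta=0$ and at most $J\e^{|x|/\sigma}$ if $\beta>0$. Now $f=W\e^{-x}/z_0$ and $zf'=(\eta-\kappa-1)f$. In both ranges we obtain
\begin{equation}\label{norms}
|zf'|\le CJ/z_0\le Cn^\sigma,\qquad\omega f\le CJ^{3/2}/z_0\le Cn^\sigma\sqrt J .
\end{equation}
Proposition~\ref{prp1} gives $\Delta_m\le C\sqrt J\,\delta$.

\emph{Step 2: the lower bound for bounded $J$.} The interval in \eqref{bulk} contains a subinterval of length $\frac12\min\{z_0J^{-1/2},1/\gamma\}$ in whose interior $F_m$ is constant. Hence $\Delta_m\ge c\min\{1,\delta/\sqrt J\}$. This suffices when $J\le J_0$, for any constant $J_0$.

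\emph{Step 3: large $J$ and $m\ge m_0n$.} Here $m_0$ is a large constant. We have $1-q(1)=(b-\sigma)_m/(b)_m\asymp\delta$. So $t=q(1)^{1-\sigma}$ satisfies $1/2\le t\le1-c\delta$. By Lemmas~\ref{lem3} and~\ref{lem4}, for $r<m$,
\[
\frac{\PP_s[L_m=r+1]}{\PP_s[L_m=r]}=\frac{q(r+1)}{q(r)}\frac{\kappa_{B-r\sigma}(s)}{r+1}\le q(1)\,t^{-1/(1-\sigma)}\frac{\kappa_{B-r\sigma}(ts)}{r+1}=\frac{\pi_{B,ts}(r+1)}{\pi_{B,ts}(r)} .
\]
As in \eqref{dom}, it follows that $F_m(k/\gamma)\ge\EE F(S_{B,k+1}/t)$ for $k<m$. Take $k+1=\lceil z_0\gamma\rceil$, which is at most $m$ when $m_0$ is large. Then $k/\gamma<z_0$, and
\[
\EE S_{B,k+1}/t\ge z_0(1-n/m)/t\ge z_0(1+c\delta),
\]
because $n/m\le m_0^{\sigma-1}\delta$. By \eqref{smooth}, \eqref{norms} and \eqref{bulk},
\[
\Delta_m\ge F(z_0(1+c\delta))-F(z_0)-C\delta\ge c\min\{1,\sqrt J\,\delta\}-C\delta .
\]
These constants do not depend on $m_0$ once it is large. Fixing $m_0$ and $J_0$ large enough absorbs the last term.

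\emph{Step 4: large $J$ and $m<m_0n$.} Now $(b-2)/m\ge c/m_0$. The function $(1+y)^\sigma-y^\sigma$ is decreasing and equals $1$ at $0$. So Lemma~\ref{lem4} gives $\EE_sL_m\le(1-4\varepsilon)s\gamma$ for a constant $\varepsilon\in(0,1/4)$. By Markov's inequality, $\PP_s[L_m\le(1-2\varepsilon)s\gamma]\ge2\varepsilon$. Therefore
\[
\Delta_m\ge F_m((1-\varepsilon)z_0)-F((1-\varepsilon)z_0)\ge2\varepsilon F((1+\varepsilon)z_0)-F((1-\varepsilon)z_0).
\]
By Step 1, this is at least $\varepsilon$ for $J\ge J_0$, after enlarging $J_0$ if necessary.
\end{proof}

\subsection{Interpretation of the correction terms}

The three corrections in \eqref{edge} have different origins. By \eqref{weak}, given the value $s$ of the limit, $K_m^{(n)}$ acts on smooth test functions like a variable with mean $sm^\sigma-\kappa(s)$ and variance $sm^\sigma$. The lag in the mean produces the term $\kappa f$, and the variance produces $\frac12(zf)'$. The periodic term reflects the fact that $K_m^{(n)}$ is an integer. For the two processes of Theorem~\ref{thm2} one has $D=\frac12(\eta+\kappa)f$, so that
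\[
\lim_{m\to\infty}m^\sigma\Delta_m=\frac12\sup_{z>0}\Big(1+\Big|j+\frac\theta\sigma+\frac1\sigma\Big(\frac\beta z\Big)^{1/\sigma}+\frac{zA_{b-\sigma}(z)}{A_b(z)}\Big|\Big)f(z).
\]
For instance, this limit is $1/\sqrt\pi$ when $\sigma=1/2$, $\theta=\beta=0$ and $n=j=1$.

The lag is of order $d$, while the posterior spread of $m^\sigma Z_{n,j}$ is of order $\sqrt d\,(m/n)^\sigma$. Their ratio is the quantity in Theorem~\ref{thm2}. In particular, when $d$ is large, $m\gg n$ is not enough for the approximation \eqref{limit} to be accurate.

In practice the lag is partly removed by using a scale $c_m=m^\sigma-\lambda+o(1)$, such as $(\theta+n+m)^\sigma-(\theta+n)^\sigma$; see \cite{CDF}. Evaluating \eqref{edge} at $c_mz/m^\sigma$ gives, uniformly in $z$,
\[
\PP[K_m^{(n)}\le c_mz\mid K_n=j]=F(z)+m^{-\sigma}\big[D-\lambda zf+(\tfrac12-\{c_mz\})f\big](z)+o(m^{-\sigma}).
\]
Such a rescaling changes the constant to $\||D-\lambda zf|+f/2\|_\infty$, but it does not improve the rate.

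\section{Concluding remarks}\label{sec4}

Theorem~\ref{thm1} shows that $m^{-\sigma}$ is the best possible rate in \eqref{limit}, and identifies exactly the Gibbs-type priors of index $\sigma\in(0,1)$ that attain it. Remark~\ref{rem1} shows that $\Lambda$ cannot be the exact constant for all of them. Two questions are left open. When $\Lambda=\infty$ we prove that $m^\sigma\Delta_m\to\infty$, but we find the precise order only in the case of Remark~\ref{rem2}. Also, Theorem~\ref{thm2} concerns the normalization $m^\sigma$; for the scales $c_m$ our expansion is established only for a fixed basic sample.

\end{document}
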